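\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}

\begin{document}

\begin{center}
\begin{LARGE}
A short proof of the quasispecies threshold\\[3pt]
for the class--dependent Wright--Fisher model
\end{LARGE}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A population of $m$ words of length $\ell$ evolves according to the
Wright--Fisher process. Each letter mutates with probability $q$, and the
fitness of a word is a function of its distance to a master sequence. When $m$
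and $1/q$ are of order $\ell$, a theorem of Dalmau gives a critical curve
separating a disordered equilibrium from a quasispecies. We give a short,
self--contained proof of this theorem, with the same curve. The analysis of exit
times and of excursions between fixed points is replaced by one inequality for
the stationary process, and the neutral phase is reduced to a single mutating
word by the inequality of arithmetic and geometric means.
\end{abstract}

\section{Introduction}
Selection gathers a population around its fittest genotype, mutation scatters
it, and in a finite population the randomness of reproduction may wipe out the
fittest genotype altogether. For long genomes, the balance of these forces
produces two thresholds.

\textbf{Error threshold.} If mutations are rare enough, an infinite population
settles into a \emph{quasispecies}, made of the fittest genotype and a cloud of
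close mutants. Past a critical mutation rate this structure disappears. The
discovery is due to Eigen~\cite{Eigen}.

\textbf{Population threshold.} A finite population keeps losing the quasispecies
and finding it again. The quasispecies dominates the equilibrium only if the
population size exceeds a critical multiple of the genome length.

For the sharp--peak landscape, the second threshold was established by Cerf in
the Moran model~\cite{CerfM} and in the Wright--Fisher model~\cite{CerfWF}; see
also~\cite{DWF} and the monograph~\cite{Book}. Dalmau~\cite{D} extended the
Wright--Fisher result to landscapes that depend on the Hamming class. In that
setting the process is not monotone, and the limiting dynamical system may have
additional fixed points. His proof, the only one we know in this generality,
takes 44 pages in its published form and imports the analysis of the neutral
phase from~\cite{CerfWF} and that of the dynamical system from~\cite{CD,DEig}.

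The purpose of this paper is to prove Dalmau's theorem by a much shorter route.
No result of the works above is used. Besides elementary linear algebra and
probability, we need only the textbook properties of relative entropy stated in
section~\ref{LD}. Section~\ref{model} describes the model, and
section~\ref{result} contains the theorem, an outline of the argument and the
sources of its ideas. The proof occupies the other sections.

\section{The model}\label{model}
Genotypes are words of length $\ell$ over an alphabet of $\kappa\geq2$ letters.
One word $w^*$ is the master sequence, and the \emph{class} of a word is its
Hamming distance to $w^*$. A word of class $k$ has fitness $A(k)$, where
$A:\N\to\,]0,+\infty[$ is a fixed function with two properties.

\textbf{Master sequence.} $A(0)>A(k)$ for every $k\geq1$.

\textbf{Eventually constant.} For some $K\geq 0$, we have $A(k)=1$ for all
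$k>K$. We do not require $K$ to be minimal.

A generation consists of $m$ individuals. Given the current generation, the $m$
children are produced independently. Each child picks a parent with probability
proportional to fitness and copies its word. Then each letter, independently
with probability $q\in\,]0,1[$, is changed into one of the other $\kappa-1$
letters, chosen uniformly. The class of a child whose parent has class $i$ is
thus distributed as
\begin{equation}\label{M}
i-\mathrm{Bin}\big(i,q/(\kappa-1)\big)+\mathrm{Bin}(\ell-i,q)\,,
\end{equation}
with independent binomial variables. We call this law $M(i,\cdot)$.

Let $O_n(k)$ be the number of individuals of class $k$ in generation $n$. The
occupancy process $(O_n)_{n\geq0}$ is a finite Markov chain with positive
transition probabilities. Its states, called populations, are denoted by
$\zeta$, and its invariant probability measure by $\mu$. We write $P_\zeta$ and
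$P_\mu$ for the law of the chain started from $\zeta$ and from $\mu$. All limits
are taken in the regime
$$\ell,m\to\infty\,,\qquad q\to0\,,\qquad \ell q\to a\in\,]0,+\infty[\,,\qquad
m/\ell\to\alpha\in\,]0,+\infty[\,.$$

\textbf{Notation.} Inequalities involving $\ell,m,q$ are meant to hold far
enough along this limit. Constants and $o(\cdot)$ terms never depend on the
starting population. The norm $|\cdot|$ is the sum of the absolute values of the
coordinates, and a vector is \emph{positive} if all its coordinates are.

We merge the classes above $K$ into one. Let $\cD$ be the simplex of probability
row vectors $x=(x_0,\dots,x_{K+1})$, and set
$$\pi(\zeta)=\frac1m\Big(\zeta(0),\dots,\zeta(K),\sum_{k>K}\zeta(k)\Big)\in\cD\,,
\qquad Z_n=\pi(O_n)\,.$$
Let $\omega=(0,\dots,0,1)$. The set of \emph{neutral} populations is
$\cN=\{\zeta:\pi(\zeta)=\omega\}$. The Markov property will always be applied to
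$(O_n)$, never to $(Z_n)$.

Given $O_n=\zeta$, the vector $mZ_{n+1}$ is multinomial, with $m$ trials and a
parameter that we call $F(\zeta)\in\cD$. To describe its limit, let $\xi$ be a
Poisson variable of mean $a$, and define, for $0\leq i,j\leq K+1$ and $x\in\cD$,
$$W(i,j)=A(i)\,P\big(\min(i+\xi,K+1)=j\big)\,,$$
$$\phi(x)=\sum_{i=0}^{K+1}x_iA(i)\,,\qquad G(x)=\frac{xW}{\phi(x)}\,.$$
The map $G:\cD\to\cD$ is continuous. For $i\leq K$, the law~\eqref{M} converges
to that of $i+\xi$. For $i>K$, the child has class at most $K$ with probability
at most $(K+1)q$, because one of $K+1$ prescribed wrong letters has to mutate.
Hence
\begin{equation}\label{FG}
\max_\zeta\big|F(\zeta)-G(\pi(\zeta))\big|\longrightarrow0\,.
\end{equation}
The iterates of $G$ are studied in~\cite{CD,DEig}. The part we need follows from
the fact that $W$ is upper triangular, with positive entries on and above the
diagonal. Put $\lambda=W(0,0)=A(0)e^{-a}$.

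\begin{proposition}\label{dyn}
The map $G$ has at most $K+2$ fixed points, and each of its orbits converges to
one of them.

$\bullet$ If $\lambda\leq1$, the only fixed point is $\omega$.

$\bullet$ If $\lambda>1$, there is a positive $\rho\in\cD$ with
$\rho W=\lambda\rho$, and $G^n\to\rho$ uniformly on $\{x_0\geq\gamma\}$ for
every $\gamma>0$.
\end{proposition}

\begin{proof}
The eigenvalues of $W$ are positive real numbers. By the Jordan decomposition,
for each $x\in\cD$ there are $\theta>0$, $d\in\N$ and $v\neq0$ such that
$n^{-d}\theta^{-n}xW^n\to v$. So $G^n(x)=xW^n/|xW^n|$ converges, and its limit
is a fixed point by continuity.

A point $v\in\cD$ whose first non--zero coordinate is $v_b$ is fixed if and only
if $vW=W(b,b)v$, that is,
\begin{equation}\label{rec}
\big(W(b,b)-W(k,k)\big)v_k=\sum_{b\leq i<k}v_iW(i,k)\,,\qquad b<k\leq K+1\,.
\end{equation}
The right--hand side is positive. Therefore such a fixed point exists exactly
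when $W(b,b)>W(k,k)$ for all $k>b$. It is then unique, and
$v_b,\dots,v_{K+1}>0$. Since $W(K+1,K+1)=1$, only $b=K+1$ is possible when
$\lambda\leq1$.

When $\lambda>1$, the eigenvalue $\lambda$ is simple and larger than all the
others, and $b=0$ gives $\rho$. The right eigenvector for $\lambda$ is
$(1,0,\dots,0)^T$, so $\lambda^{-n}xW^n\to(x_0/\rho_0)\rho$ uniformly on $\cD$.
Normalizing gives the last claim.
\end{proof}

Let us identify $\rho$ with the quasispecies distribution of~\cite{CD,D}.
Iterating~\eqref{rec} with $b=0$ gives, for $1\leq k\leq K$,
\begin{equation}\label{formula}
\frac{\rho_k}{\rho_0}=\frac{A(0)\,a^k}{A(k)}
\sum_{\substack{1\leq h\leq k\\0=i_0<\dots<i_h=k}}\ \prod_{t=1}^h
\frac{A(i_t)}{(i_t-i_{t-1})!\,\big(A(0)-A(i_t)\big)}\,.
\end{equation}
The value of $\rho_0$ is determined by $\phi(\rho)=\lambda$, which reads
$\sum_{i\leq K}\rho_i(A(i)-1)=\lambda-1$. So $\rho_0,\dots,\rho_K$ do not change
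when $K$ is increased: they are the first terms of one infinite sequence
$(\rho^0_k)_{k\geq0}$, whose sum is at most $1$. The last equation
of~\eqref{rec} is
$$(\lambda-1)\Big(1-\sum_{i\leq K}\rho^0_i\Big)
=\sum_{i\leq K}\rho^0_iA(i)P(\xi>K-i)\,,$$
and this tends to $0$ as $K\to\infty$, by dominated convergence. Thus $\rho^0$
is the probability distribution on $\N$ with the ratios~\eqref{formula}.

\section{Main result}\label{result}
For $p,t,x,y\in\cD$, set
$$I(p,t)=\sum_{k=0}^{K+1}t_k\ln\frac{t_k}{p_k}\in[0,+\infty]\,,\qquad
V_1(x,y)=I\big(G(x),y\big)\,,$$
where the terms with $t_k=0$ vanish. A \emph{path} is a sequence
$x^0,\dots,x^n$ in $\cD$, with $n\geq1$, and its \emph{cost} is
$\sum_{i<n}V_1(x^i,x^{i+1})$. When $\lambda>1$, the \emph{quasipotential} $V(y)$
is the infimum of the costs of the paths from $\rho$ to $y$. We define
$$\psi(a)=V(\omega)\quad\text{if }a<\ln A(0)\,,\qquad
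\psi(a)=0\quad\text{if }a\geq\ln A(0)\,.$$
This is the function of~\cite{D}, where the last coordinate is omitted and
$V(\omega)$ is written $V(\rho^0,0)$. Let $\nu_k$ be the law of
$(O_0(0),\dots,O_0(k))/m$ under $P_\mu$.

\begin{theorem}[Dalmau]\label{main}
The function $\psi$ is finite and positive on $]0,\ln A(0)[$. For every
$k\geq0$:

$\bullet$ if $\alpha\psi(a)<\ln\kappa$, then $\nu_k$ converges weakly to
$\delta_0$;

$\bullet$ if $\alpha\psi(a)>\ln\kappa$, then $\nu_k$ converges weakly to
$\delta_{(\rho^0_0,\dots,\rho^0_k)}$.
\end{theorem}

The law of $O_n$ tends to $\mu$ as $n\to\infty$, and proportions are bounded, so
the moments converge as well.

\begin{corollary}
For every $k\geq 0$, the quantity $\lim_nE(O_n(k)/m)$ tends to $0$ in the first
case and to $\rho^0_k$ in the second. In either case
$\lim_n\mathrm{Var}(O_n(k)/m)$ tends to $0$.
\end{corollary}

It is enough to prove that, under $P_\mu$, the vector $Z_0$ converges in
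probability to $\omega$ in the first case and to $\rho$ in the second. Indeed,
this settles $k\leq K$. For $k>K$, apply the same statement with $k$ in the role
of $K$. We get the dichotomy for $\nu_k$, with a function $\widetilde\psi$ in
place of $\psi$. If $\widetilde\psi(a)\neq\psi(a)$, then $a<\ln A(0)$, and we
can choose $\alpha$ with $(\ln\kappa)/\alpha$ strictly between the two values.
Then $\nu_0$ would converge both to $\delta_0$ and to $\delta_{\rho^0_0}$, which
is absurd. So $\widetilde\psi=\psi$.

As in~\cite{CerfM,CerfWF,D}, the threshold comes from comparing the time
$\kappa^\ell$ needed to leave $\cN$ with the time $e^{m\psi(a)}$ needed to come
back. However, we never compute the expectations of these times. The argument
has four ingredients.

$\bullet$ Mixing a path with $\rho$ does not increase its cost. It follows that
$V$ is continuous up to the boundary of $\cD$ (section~\ref{quasi}).

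$\bullet$ Doubling $z$ master sequences has probability at least $e^{-Cz}$,
whatever the rest of the population is. So any non--neutral population reaches
the vicinity of $\rho$ with probability $e^{-o(m)}$ (section~\ref{ems}), and
then $\cN$ with probability about $e^{-m\psi(a)}$ (section~\ref{loss}).

$\bullet$ Once $V$ is flattened around its values at the fixed points, any
increase of it over a suitable fixed time is exponentially unlikely
(section~\ref{lyap}). This is all we need to say about the intermediate fixed
points.

$\bullet$ A neutral population finds the classes $0,\dots,K$ at least as fast as
one mutating word, and at most as fast as $m$ independent ones
(section~\ref{neutral}).

We conclude in sections~\ref{super} and~\ref{sub}. The main point there is that
the mean increase of a function of a stationary process equals its mean
decrease.

Several ideas are borrowed. The quasipotential is that of Freidlin and
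Wentzell~\cite{FW}; see~\cite{Kifer,FS} for discrete time.
Proposition~\ref{reach} is a variant of the main estimate in section~6
of~\cite{D}, which is proved there by following trajectories near each fixed
point. Geometric growth over $O(\ln m)$ generations is used there and
in~\cite{CerfGA}. Proposition~\ref{ext} is the usual large deviations lower
bound, as in~\cite{D}. The reduction of the neutral phase to a single word goes
back to~\cite{CerfM,CerfWF}, where monotone couplings and correlation
inequalities are used. Integrating a Lyapunov inequality against the invariant
measure is classical~\cite{MT}, and the counting argument of section~\ref{sub}
is the one behind Kac's recurrence theorem~\cite{Kac}. Our contribution lies in
the four arguments listed above and in the way section~\ref{super} combines
them.

\section{Large deviations estimates}\label{LD}
We use three standard facts (see~\cite{CT}, sections 2.7, 11.1 and 11.6).

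$\bullet$ The function $I$ is jointly convex and lower semicontinuous on
$\cD^2$, and it is continuous at $(p,t)$ whenever $p$ is positive.

$\bullet$ Pinsker's inequality: $I(p,t)\geq|p-t|^2/2$.

$\bullet$ The set $\cD_m=\{t\in\cD:mt\in\N^{K+2}\}$ has at most $(m+1)^{K+2}$
elements, and the multinomial probabilities satisfy, for $t\in\cD_m$,
\begin{equation}\label{types}
(m+1)^{-(K+2)}e^{-mI(F(\zeta),t)}\leq P_\zeta(Z_1=t)\leq e^{-mI(F(\zeta),t)}\,.
\end{equation}

The iterates of $G$ are uniformly continuous. Hence, given $L\geq1$ and
$\delta>0$, there is $\eta>0$ such that every path of length $L$ satisfies
\begin{equation}\label{shadow}
\max_{i<L}\big|x^{i+1}-G(x^i)\big|\leq\eta\quad\Longrightarrow\quad
\big|x^L-G^L(x^0)\big|\leq\delta\,.
\end{equation}

\begin{lemma}\label{lln}
Given $L\geq1$ and $\delta>0$, there is $c>0$ such that, for all $\zeta$,
$$P_\zeta\big(|Z_L-G^L(Z_0)|>\delta\big)\leq e^{-cm}\,.$$
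\end{lemma}

\begin{proof}
Take $\eta$ as in~\eqref{shadow}. By~\eqref{FG}, the event
$|Z_{i+1}-G(Z_i)|>\eta$ implies $|Z_{i+1}-F(O_i)|>\eta/2$. By~\eqref{types} and
Pinsker's inequality, its probability is at most $(m+1)^{K+2}e^{-m\eta^2/8}$.
Sum over $i<L$.
\end{proof}

\section{The quasipotential}\label{quasi}
In sections~\ref{quasi} to~\ref{lyap} we assume that $\lambda>1$, and we write
$\psi$ for $\psi(a)$. The definition of $V$ gives
\begin{equation}\label{triangle}
V(\rho)=0\,,\qquad V(y)\leq I(\rho,y)<\infty\,,\qquad V(y)\leq V(x)+V_1(x,y)\,.
\end{equation}
In particular $\psi$ is finite and $V\circ G\leq V$.

\begin{lemma}\label{cont}
The function $V$ is continuous on $\cD$. The infimum defining it can be
restricted to the paths whose points, except possibly the last, are positive.
\end{lemma}

\begin{proof}
For $x\in\cD$ and $r>0$, let $x[r]=(x+r\rho)/(1+r)$. Since
$(x+r\rho)W=\phi(x)G(x)+r\lambda\rho$, we have
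$$G(x[r])=G(x)[r']\,,\qquad\text{where }r'=r\lambda/\phi(x)\,.$$
As $I$ is convex and $I(\rho,\rho)=0$, it follows that
$V_1(x[r],y[r'])\leq V_1(x,y)$.

Consider a path $x^0=\rho,\dots,x^n=y$ and a number $r\in\,]0,1]$. Define
weights backwards by $r_n=r$ and $r_i=r_{i+1}\phi(x^i)/\lambda$. The path
$(x^i[r_i])_{0\leq i\leq n}$ starts at $\rho$, has positive points, and costs no
more than the original one. Its last step costs $I(p,y[r])$, where
$p=G(x^{n-1})[r]$ satisfies $p_k\geq r\rho_k/2$ for all $k$.

Now replace its endpoint $y[r]$ by any $y'\in\cD$ with $|y'-y|\leq r$. We have
$|y'-y[r]|\leq3r$, so the cost grows by at most
$$\chi(r)=\sup_{|t-t'|\leq3r}\Big|\sum_k(t_k\ln t_k-t'_k\ln t'_k)\Big|
+3r\ln\frac{2}{r\min_k\rho_k}\,.$$
This bound does not depend on the path, and it tends to $0$ with $r$. If $V^+$
denotes the restricted infimum, we have shown that
$$|y-y'|\leq r\quad\Longrightarrow\quad V(y')\leq V^+(y')\leq V(y)+\chi(r)\,.$$
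Exchanging $y$ and $y'$ gives continuity, and taking $y'=y$ gives $V^+=V$.
\end{proof}

\begin{lemma}\label{pos}
If $y\neq\rho$, then $V(y)>0$. In particular $\psi>0$.
\end{lemma}

\begin{proof}
Choose $0<\delta\leq\rho_0/4$ so that $B=\{x\in\cD:|x-\rho|\leq2\delta\}$ does
not contain $y$. By proposition~\ref{dyn}, there is $L$ with
$|G^L-\rho|\leq\delta$ on $B$. Let $\eta$ be as in~\eqref{shadow}, and consider
a path from $\rho$ of cost at most $\eta^2/2$. By repeating its first point, we
may assume that its length is a multiple of $L$. Pinsker's inequality gives
$|x^{i+1}-G(x^i)|\leq\eta$ for all $i$. By~\eqref{shadow} and induction,
$x^0,x^L,x^{2L},\dots$ all lie in $B$, so the path does not end at $y$. Hence
$V(y)\geq\eta^2/2$.
\end{proof}

\section{Creating master sequences}\label{ems}

\begin{proposition}\label{reach}
Let $B$ be a neighborhood of $\rho$ in $\cD$. Uniformly over $\zeta\notin\cN$
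and $\ell\leq n\leq\ell^3$,
$$P_\zeta(Z_n\in B)\geq e^{-o(m)}\,.$$
\end{proposition}

\begin{proof}
We may assume that $B=\{|x-\rho|\leq2\delta\}$ with $\delta\leq\rho_0/4$. Fix
$0<\gamma\leq\rho_0/2$, so that $B\subset\{x_0\geq\gamma\}$.

\emph{One master sequence.} The population $\zeta$ contains an individual of
class at most $K$. The first child picks it and mutates into $w^*$ with
probability at least
$$\frac{\min A}{mA(0)}\,(q/\kappa)^K(1-q)^\ell=e^{-o(m)}\,.$$

\emph{Doubling.} Suppose that a generation contains at least $z$ master
sequences, where $1\leq z\leq m/2$. As $w^*$ has maximal fitness, each child is
a master sequence with probability at least $(z/m)(1-q)^\ell\geq e^{-2a}z/m$.
Form $2z$ disjoint groups of $\lfloor m/(2z)\rfloor\geq m/(4z)$ children.
Independently of the others, each group contains a master sequence with
probability at least $\beta=1-\exp(-e^{-2a}/4)$. So the next generation has at
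least $2z$ master sequences with probability at least $\beta^{2z}$.

Let $j$ be the least integer with $2^j\geq\gamma m$, so that
$2^j<2\gamma m\leq m$. Starting from one master sequence, we get at least
$\gamma m$ of them after $j=O(\ln m)$ generations with probability at least
$\beta^{2+4+\dots+2^j}\geq\beta^{4\gamma m}$.

\emph{Following the dynamical system.} Choose $L$ such that
$|G^i-\rho|\leq\delta$ on $\{x_0\geq\gamma\}$ for all $i\geq L$. By
lemma~\ref{lln}, there is $c>0$ such that, from any population with at least
$\gamma m$ master sequences, $Z_i\notin B$ has probability at most $e^{-cm}$ for
each $i\in[L,2L[$. The remaining time $n-j-1$ is a sum of at most $\ell^3$
integers of this interval, and $B\subset\{x_0\geq\gamma\}$. So the process is in
$B$ at the end of that time with probability at least $1-\ell^3e^{-cm}\geq1/2$.

Altogether $P_\zeta(Z_n\in B)\geq e^{-o(m)}\beta^{4\gamma m}$. Since $\beta$
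does not depend on $\gamma$, and $\gamma$ is arbitrarily small, the proposition
follows.
\end{proof}

\section{Losing the quasispecies}\label{loss}

\begin{proposition}\label{ext}
For every $\e>0$ there is a fixed integer $n$ such that, for all
$\zeta\notin\cN$,
$$P_\zeta(O_{\ell+n}\in\cN)\geq e^{-m(\psi+3\e)}\,.$$
\end{proposition}

\begin{proof}
Lemma~\ref{cont} provides a path $x^0=\rho,\dots,x^n=\omega$ of cost at most
$\psi+\e$ such that $x^i$, and hence $G(x^i)$, is positive for $i<n$. By
continuity there is $\delta>0$ such that, for $i<n$,
$$I(p,t)\leq V_1(x^i,x^{i+1})+\e/n$$
whenever $|x-x^i|$, $|p-G(x)|$ and $|t-x^{i+1}|$ are all at most $\delta$. Pick
$t^i\in\cD_m$ within distance $\delta$ of $x^i$, with $t^n=\omega$.
By~\eqref{FG} and~\eqref{types}, from any population with
$|Z_0-\rho|\leq\delta$, the event $Z_1=t^1,\dots,Z_n=t^n$ has probability at
least $(m+1)^{-n(K+2)}e^{-m(\psi+2\e)}$. By proposition~\ref{reach}, the process
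is at such a population at time $\ell$ with probability at least $e^{-o(m)}$.
\end{proof}

\section{A Lyapunov function}\label{lyap}
We call \emph{critical} the values taken by $V$ at the fixed points of $G$.
There are at most $K+2$ of them, and $0$ is one. Fix $\e\in\,]0,1[$, and let $S$
be the compact set of the points of $[0,\psi]$ at distance at least $\e$ from
every critical value. With $\mathrm{Leb}$ denoting the Lebesgue measure, define
$$H(x)=\mathrm{Leb}\big(S\cap[0,V(x)]\big)\,,\qquad f(x)=e^{(1-\e)mH(x)}\,.$$
The function $H$ is continuous and non--negative, and it vanishes on the
neighborhood $\{V<\e\}$ of $\rho$. Moreover,
\begin{equation}\label{Hbounds}
\min\big(V(x),\psi\big)-2(K+2)\e\,\leq\,H(x)\,\leq\,H(\omega)\,,
\end{equation}
and by~\eqref{triangle},
\begin{equation}\label{Hsub}
H(y)-H(x)\leq\big(V(y)-V(x)\big)^+\leq V_1(x,y)\,.
\end{equation}

\begin{proposition}\label{up}
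There are $L\geq1$ and $c>0$, depending on $\e$, such that for all $\zeta$,
$$E_\zeta\Big[\big(f(Z_L)-f(Z_0)\big)^+\Big]\leq
e^{-cm}f(\pi(\zeta))\,1_{\zeta\notin\cN}\,.$$
\end{proposition}

\begin{proof}
If $\zeta\in\cN$, the left--hand side vanishes, because $H$ is maximal at
$\omega$. In general, we bound the probability of an increase of $H$, and then
its size.

Let $(x,u)$ belong to the compact set $C=\{(x,u)\in\cD\times S:V(x)\leq u\}$.
The sequence $V(G^n(x))$ is non--increasing. By proposition~\ref{dyn} and
lemma~\ref{cont}, its limit is a critical value. This limit is at most $u$, and
it differs from $u$ since $u\in S$. Therefore the open sets
$$\big\{(x,u):V(G^n(x))<u-1/n\big\}\,,\qquad n\geq1\,,$$
cover $C$. They increase with $n$, so one of them, of index $L$ say, contains
$C$. Now if $H(y)>H(x)$, there is $u\in S$ with $V(x)\leq u\leq V(y)$, whence
$V(y)>V(G^L(x))+1/L$. As $V$ is uniformly continuous, this forces
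$|y-G^L(x)|>\delta$, for some $\delta>0$ independent of $x$ and $y$. Set
$\Delta=H(Z_L)-H(Z_0)$. Lemma~\ref{lln} gives $c'>0$ such that
\begin{equation}\label{rare}
P_\zeta(\Delta>0)\leq e^{-c'm}\,.
\end{equation}

Next, let $\Phi(x,p,t)=H(t)-H(x)-I(p,t)$. By~\eqref{types},
$$E_\zeta\big[e^{m(H(Z_1)-H(Z_0))}\big]\leq
(m+1)^{K+2}\exp\Big(m\sup_{t\in\cD}\Phi\big(\pi(\zeta),F(\zeta),t\big)\Big)\,.$$
The function $\Phi$ is upper semicontinuous on $\cD^3$, so the set
$\{\Phi\geq\theta\}$ is compact for each $\theta>0$. By~\eqref{Hsub}, the
function $|p-G(x)|$ does not vanish on this set, so it is bounded away from $0$
there. In view of~\eqref{FG}, the supremum above is eventually at most $\theta$,
for all $\zeta$. The expectation is therefore at most $e^{o(m)}$, and $L$
applications of the Markov property give
\begin{equation}\label{moment}
E_\zeta\big[e^{m\Delta}\big]\leq e^{o(m)}\,.
\end{equation}
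By H\"older's inequality, \eqref{rare} and~\eqref{moment},
$$E_\zeta\big[e^{(1-\e)m\Delta}1_{\Delta>0}\big]\leq
E_\zeta\big[e^{m\Delta}\big]^{1-\e}P_\zeta(\Delta>0)^\e\leq e^{o(m)-\e c'm}\,.$$
Multiply by $f(\pi(\zeta))$ and take $c=\e c'/2$.
\end{proof}

\section{The neutral phase}\label{neutral}
Let $(Y_n)_{n\geq0}$ be the Markov chain with transition matrix $M$. It records
the class of a single word mutating repeatedly. Set
$$\tau=\inf\{n\geq0:O_n\notin\cN\}\,,\qquad
u_n(d)=P\big(Y_0,\dots,Y_n>K\,\big|\,Y_0=d\big)\,.$$

\begin{lemma}\label{amgm}
If the individuals of $\zeta$ have classes $d_1,\dots,d_m$, then for all
$n\geq0$,
$$\prod_{i=1}^mu_n(d_i)\,\leq\,P_\zeta(\tau>n)\,\leq\,
\frac1m\sum_{i=1}^mu_n(d_i)\,.$$
\end{lemma}

\begin{proof}
If $\zeta\notin\cN$, the first two quantities vanish. If $\zeta\in\cN$ and
$n=0$, all three equal $1$. Assume the result for $n$, and let $\zeta\in\cN$.
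All its individuals have fitness $1$, so the classes $D_1,\dots,D_m$ of the
children are independent with law $\frac1m\sum_iM(d_i,\cdot)$. Each $u_n(D_j)$
thus has mean $\bar u=\frac1m\sum_iu_{n+1}(d_i)$. Applying the induction
hypothesis to $O_1$ and taking expectations, we get
$$\bar u^{\,m}\leq P_\zeta(\tau>n+1)\leq\bar u\,.$$
Finally $\bar u^{\,m}\geq\prod_iu_{n+1}(d_i)$, by the inequality of arithmetic
and geometric means.
\end{proof}

Let $T=\lfloor\kappa^\ell/\ell^{K+1}\rfloor$. A direct computation
(lemma~\ref{word}) shows that $u_{\ell^2}(d)\leq1-\kappa^{-\ell}/2$ and
$u_T(d)\to1$, uniformly over $d>K$. With lemma~\ref{amgm}, this gives the two
estimates we need.

\begin{corollary}\label{disc}
Uniformly over $\zeta\in\cN$,
$$P_\zeta(\tau\leq\ell^2)\geq\kappa^{-\ell}/2\,,\qquad
P_\zeta(\tau>T)\geq e^{-o(m)}\,.$$
\end{corollary}

\section{The supercritical case}\label{super}
Assume that $\alpha\psi>\ln\kappa$, so that $\lambda>1$. Fix
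$0<\delta<|\omega-\rho|$. By lemmas~\ref{cont} and~\ref{pos}, we can choose
$\e\in\,]0,1[$ such that
$$2(K+2)\e<\min_{|x-\rho|\geq\delta}V(x)\,,\qquad
\alpha(1-\e)\big(\psi-2(K+2)\e\big)>\ln\kappa\,.$$
Take $f,L,c$ as in section~\ref{lyap}, and define $g\geq0$ on $\cD$ by
$$g(x)=f(x)-1\quad\text{for }x\neq\omega\,,\qquad
g(\omega)=\kappa^{-\ell}\big(f(\omega)-1\big)\,.$$
By~\eqref{Hbounds} and the choice of $\e$, the function $g$ tends to infinity
uniformly on $\{|x-\rho|\geq\delta\}$. We shall prove that
$E_\mu[g(Z_0)]\to0$. Markov's inequality then gives
$P_\mu(|Z_0-\rho|\geq\delta)\to0$, which is the desired conclusion.

Let $B=\{V<\e\}$ and $s=2L\ell^2$. If $\zeta\notin\cN$, proposition~\ref{reach}
gives $P_\zeta(Z_s\in B)\geq e^{-o(m)}$. If $\zeta\in\cN$, we apply it at time
$\tau$, on the event $\tau\leq\ell^2$, and corollary~\ref{disc} gives
$P_\zeta(Z_s\in B)\geq\kappa^{-\ell}e^{-o(m)}$. Since $f=1$ on $B$, the mean
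decrease of $f$ satisfies
$$E_\mu\Big[\big(f(Z_0)-f(Z_s)\big)^+\Big]\geq
E_\mu\big[(f(Z_0)-1)1_{Z_s\in B}\big]\geq e^{-o(m)}E_\mu[g(Z_0)]\,.$$
To bound the mean increase, cut $[0,s]$ into $2\ell^2$ intervals of length $L$.
By stationarity and proposition~\ref{up},
\begin{align*}
E_\mu\Big[\big(f(Z_s)-f(Z_0)\big)^+\Big]
&\leq2\ell^2e^{-cm}E_\mu\big[f(Z_0)1_{Z_0\neq\omega}\big]\\
&\leq2\ell^2e^{-cm}\big(1+E_\mu[g(Z_0)]\big)\,.
\end{align*}
The mean decrease and the mean increase are equal, because
$E_\mu[f(Z_s)]=E_\mu[f(Z_0)]$. Hence
$$E_\mu[g(Z_0)]\leq e^{-cm+o(m)}\big(1+E_\mu[g(Z_0)]\big)\,.$$
The expectation is finite, so it tends to $0$.\qed

\section{The subcritical case}\label{sub}
Assume that $\alpha\psi(a)<\ln\kappa$. Suppose first that $\lambda\leq1$. Let
$\nu$ be a limit point of the law of $Z_0$ under $P_\mu$, and let $h$ be
continuous on $\cD$. Stationarity and lemma~\ref{lln} give
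$\int h\,d\nu=\int h\circ G^n\,d\nu$ for every $n$. By proposition~\ref{dyn} and
dominated convergence, the right--hand side tends to $h(\omega)$. Thus
$\nu=\delta_\omega$, and we are done since $\cD$ is compact.

Suppose now that $\lambda>1$. We estimate in two ways the rate of entrance into
$\cN$,
$$J=P_\mu(O_0\notin\cN,\ O_1\in\cN)\,.$$
The events $\{O_j\notin\cN,\ O_{j+1},\dots,O_{j+T+1}\in\cN\}$, for
$0\leq j\leq T$, are pairwise disjoint. By corollary~\ref{disc}, each has
probability at least $Je^{-o(m)}$. Hence
$$J\leq e^{o(m)}/(T+1)\leq\kappa^{-\ell}e^{o(m)}\,.$$
Choose $\e>0$ with $\alpha(\psi+3\e)<\ln\kappa$, and take $n$ as in
proposition~\ref{ext}. A trajectory that starts outside $\cN$ and ends in $\cN$
enters $\cN$ at some step, so
$$P_\mu(O_0\notin\cN)\,e^{-m(\psi+3\e)}\leq
P_\mu(O_0\notin\cN,\ O_{\ell+n}\in\cN)\leq(\ell+n)J\,.$$
Therefore
$$P_\mu(Z_0\neq\omega)\leq\kappa^{-\ell}e^{m(\psi+3\e)+o(m)}\longrightarrow0\,.$$
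This completes the proof of theorem~\ref{main}.\qed

\begin{thebibliography}{99}
\bibitem{CerfM} R.~Cerf. Critical population and error threshold on the sharp
peak landscape for a Moran model. \emph{Mem. Amer. Math. Soc.} 233, 2015.
arXiv:1205.3435.

\bibitem{CerfWF} R.~Cerf. Critical population and error threshold on the sharp
peak landscape for the Wright--Fisher model. \emph{Ann. Appl. Probab.}
25(4):1936--1992, 2015.

\bibitem{CerfGA} R.~Cerf. The quasispecies regime for the simple genetic
algorithm with roulette--wheel selection. arXiv:1506.09081.

\bibitem{CD} R.~Cerf and J.~Dalmau. Quasispecies on class--dependent fitness
landscapes. arXiv:1504.05706.

\bibitem{Book} R.~Cerf and J.~Dalmau. \emph{The Quasispecies Equation and
Classical Population Models}. Probability Theory and Stochastic Modelling 102,
Springer, 2022.

\bibitem{CT} T.~M. Cover and J.~A. Thomas. \emph{Elements of Information
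Theory}. Second edition, Wiley, 2006.

\bibitem{DWF} J.~Dalmau. The distribution of the quasispecies for the
Wright--Fisher model on the sharp peak landscape. arXiv:1403.6951.

\bibitem{DEig} J.~Dalmau. Asymptotic behavior of Eigen's quasispecies model.
arXiv:1704.07280.

\bibitem{D} J.~Dalmau. The Wright--Fisher model for class--dependent fitness
landscapes. \emph{Electron. J. Probab.} 26, no.~151, 1--44, 2021. Section
numbers refer to arXiv:1712.00279.

\bibitem{Eigen} M.~Eigen. Selforganization of matter and the evolution of
biological macromolecules. \emph{Naturwissenschaften} 58:465--523, 1971.

\bibitem{FS} M.~Faure and S.~J. Schreiber. Quasi--stationary distributions for
randomly perturbed dynamical systems. \emph{Ann. Appl. Probab.} 24(2):553--598,
2014.

\bibitem{FW} M.~I. Freidlin and A.~D. Wentzell. \emph{Random Perturbations of
Dynamical Systems}. Springer, 1984.

\bibitem{Kac} M.~Kac. On the notion of recurrence in discrete stochastic
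processes. \emph{Bull. Amer. Math. Soc.} 53:1002--1010, 1947.

\bibitem{Kifer} Y.~Kifer. \emph{Random Perturbations of Dynamical Systems}.
Birkh\"auser, 1988.

\bibitem{MT} S.~P. Meyn and R.~L. Tweedie. \emph{Markov Chains and Stochastic
Stability}. Springer, 1993.
\end{thebibliography}

\appendix
\section{Bounds for a single mutating word}

\begin{lemma}\label{word}
Let $T=\lfloor\kappa^\ell/\ell^{K+1}\rfloor$. Uniformly over $K<d\leq\ell$,
$$u_{\ell^2}(d)\leq1-\kappa^{-\ell}/2\,,\qquad u_T(d)\longrightarrow1\,.$$
\end{lemma}

\begin{proof}
Start from a fixed word of class $d$. Its letters evolve independently. The
mutation rule amounts to redrawing each letter uniformly from the whole
alphabet, with probability $q'=q\kappa/(\kappa-1)$ at each step. A given letter
has not been redrawn by time $n$ with probability
$\theta_n=(1-q')^n\leq e^{-qn}$. So the probability that it agrees with $w^*$ at
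time $n$ lies between $(1-\theta_n)/\kappa$ and
$p_n=\theta_n+(1-\theta_n)/\kappa$. Since $\ell\theta_{\ell^2}\to0$,
$$1-u_{\ell^2}(d)\geq P(Y_{\ell^2}=0)\geq
\kappa^{-\ell}(1-\theta_{\ell^2})^\ell\geq\kappa^{-\ell}/2\,.$$

For the second claim, a union bound and the inequality $p_n\geq1/\kappa$ give
$$P(Y_n\leq K)\leq\binom{\ell}{K}p_n^{\ell-K}\leq(\kappa\ell)^Kp_n^\ell\,.$$
For $n\geq\sqrt\ell$ we have $p_n\leq1-(1-e^{-q\sqrt\ell})/2$, hence
$p_n^\ell\leq e^{-a\sqrt\ell/3}$. For $n\geq\ell^2$ we have
$p_n^\ell\leq\kappa^{-\ell}(1+\kappa\theta_{\ell^2})^\ell\leq2\kappa^{-\ell}$.
Finally, to reach a class at most $K$ before time $\sqrt\ell$, one of $K+1$
prescribed wrong letters has to mutate before that time. Adding up,
\[
1-u_T(d)\leq(K+1)q\sqrt\ell+
(\kappa\ell)^K\big(\ell^2e^{-a\sqrt\ell/3}+2T\kappa^{-\ell}\big)
\longrightarrow0\,.\qedhere
\]
\end{proof}

\end{document}
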